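\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Perron-Frobenius convergence]{A short proof of Perron-Frobenius convergence for reducible matrices and substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Lustig and Uyanik that, under an expanding matrix in PB-Frobenius form, the normalized iterates of a non-zero non-negative vector converge to an eigenvector. It uses generalized eigenvectors and the triangle inequality, and does not assume the classical Perron-Frobenius theorem.

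Limit frequencies of factors and invariant measures for expanding substitutions then follow from a single counting estimate, with no blow-up substitutions.
\end{abstract}

\maketitle

\section{Introduction}

The statistics of a substitution subshift are governed by the powers of the incidence matrix. For a primitive substitution these powers are described by the Perron-Frobenius theorem, from which one derives the frequencies of all factors and the invariant measure of the subshift.

For a reducible substitution, different letters may grow at different rates and have different frequencies. Lustig and Uyanik \cite{LU} showed that convergence nevertheless survives. They work with matrices in \emph{PB-Frobenius form}, that is, lower block triangular matrices whose diagonal blocks are primitive or have bounded powers. The aim of this note is a short proof of their main result, Theorem 1.1 of \cite{LU}.

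\begin{thm}\label{thmI}
Let $M$ be a non-negative integer $(n\times n)$-matrix in PB-Frobenius form. Suppose that $M^t\vec e_i\notin\{\vec e_i,\vec 0\}$ for all coordinate vectors $\vec e_i$ and all $t\geq 1$.

Then for every non-negative vector $\vec v\neq\vec 0$ the limit
\[
\vec v_\infty=\lim_{t\to\infty}\frac{M^t\vec v}{\|M^t\vec v\|}
\]
exists and is an eigenvector of $M$, with eigenvalue $\lambda>1$.
\end{thm}

We also reprove the two applications given in \cite{LU}. Here $|z|$ is the length of a word $z$, and $|z|_w$ is the number of occurrences of $w$ in $z$. The remaining terminology is recalled in section \ref{substitutions}.

\begin{thm}\label{thmII}
Every expanding substitution $\xi$ on a finite alphabet $A$ has a power $\zeta=\xi^s$, with $s\geq1$, for which
\[
f_w(a)=\lim_{t\to\infty}\frac{|\zeta^t(a)|_w}{|\zeta^t(a)|}
\]
exists for all letters $a\in A$ and all non-empty words $w\in A^*$.
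\end{thm}

\begin{cor}\label{corIII}
For each $a\in A$, the subshift $\Sigma_\xi$ carries a unique shift-invariant probability measure $\mu_a$ with $\mu_a({\rm Cyl}_w)=f_w(a)$ for all non-empty $w\in A^*$. It does not depend on the choice of $s$.
\end{cor}

The proof of Theorem \ref{thmI} in \cite{LU} occupies four sections. It is an induction over the blocks of a power of $M$, with three cases in the induction step, followed by a classification of eigenvectors which allows one to return from that power to $M$. A shorter route can be assembled from the spectral theory of non-negative matrices, using Perron's theorem and the accessibility relation between blocks (see Remark \ref{comparison}). The proof below needs none of these tools.

The idea is to look only at eigenvectors $\vec u$ that are linear combinations of the iterates of $\vec v$. If one replaces the entries of such a $\vec u$ by their moduli, the resulting vector cannot grow faster than $\vec v$. For an eigenvalue of largest modulus this forces equality in a triangle inequality, so the eigenvalue is positive. The binomial expansion of $M^t\vec v$ therefore has a single leading term. The ingredients are classical and are credited in Remarks \ref{credit-words} and \ref{credit-matrices}; what we contribute is their combination into a short proof.

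Section \ref{prelims} contains definitions and two elementary lemmas. In section \ref{substitutions} we deduce Theorem \ref{thmII} and Corollary \ref{corIII} from Theorem \ref{thmI}. The complete proof of Theorem \ref{thmI} consists of Lemma \ref{doubling} and \S\S\ref{growth}--\ref{theproof}. It passes through Theorem \ref{general}, which allows real entries and also contains Theorem 5.1 of \cite{LU}.

\section{Non-negative matrices in PB-Frobenius form}\label{prelims}

For $\vec x\in\C^n$ we write $|\vec x|$ for the vector with entries $|x_i|$, and we put $\|\vec x\|=\sum_i|x_i|$. Inequalities between vectors or matrices, strict or not, are meant to hold in every entry. The following terms are those of \cite{LU}.

\begin{defn}
Let $M$ be a non-negative square matrix.

\smallskip\noindent
(1) $M$ is \emph{primitive} if $M^k>0$ for some $k\geq1$, and \emph{power bounded} if the sequence $(M^t)_{t\geq1}$ is bounded.

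\smallskip\noindent
(2) $M$ is in \emph{PB-Frobenius form} if it is lower block triangular, with square diagonal blocks each of which is primitive or power bounded.

\smallskip\noindent
(3) If $M$ has integer entries, it is \emph{expanding} if $M^t\vec e_i\notin\{\vec e_i,\vec 0\}$ for all $i$ and all $t\geq1$.
\end{defn}

\begin{lem}\label{doubling}
If $M$ is an expanding $(n\times n)$-matrix, then $\|M^n\vec x\|\geq2\|\vec x\|$ for all $\vec x\geq\vec 0$.
\end{lem}

\begin{proof}
The norm is additive on non-negative vectors, so it suffices to treat $\vec x=\vec e_i$. Every column of $M$ has sum at least $1$, so the norms of $\vec e_i,M\vec e_i,\dots,M^n\vec e_i$ are non-decreasing integers. If the last one were $1$, all $n+1$ vectors would be coordinate vectors. Two of them would coincide, and a coordinate vector would be fixed by a positive power of $M$.
\end{proof}

The next lemma is standard. It is needed only for the application to substitutions.

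\begin{lem}\label{power}
After reordering the coordinates, some positive power of any non-negative square matrix $M$ is in PB-Frobenius form.
\end{lem}

\begin{proof}
The zero patterns of the powers of $M$ form a finite semigroup, which must contain an idempotent. So some $N=M^s$ has the same zero pattern as $N^2$, and the relation $j\to i$ defined by $N_{ij}>0$ is transitive. Put distinct indices $i,j$ in the same block if $i\to j\to i$, and order the blocks so that arrows between different blocks point forward. Then $N$ is lower block triangular, and each diagonal block is positive or is the $(1\times1)$ zero matrix.
\end{proof}

\section{Frequencies and measures for expanding substitutions}\label{substitutions}

\subsection{Substitutions and incidence matrices}

A \emph{substitution} on a finite alphabet $A$ is an endomorphism $\zeta$ of the free monoid $A^*$. Its \emph{language} $\mathcal L_\zeta$ is the set of factors of the words $\zeta^t(a)$, for $a\in A$ and $t\geq0$. Its \emph{subshift} $\Sigma_\zeta\subset A^\Z$ consists of the sequences whose finite factors all lie in $\mathcal L_\zeta$. The \emph{cylinder} ${\rm Cyl}_w$ is the set of sequences that read $w$ in positions $1,\dots,|w|$.

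The \emph{incidence matrix} $M_\zeta$ has entry $|\zeta(a)|_b$ in row $b$ and column $a$. Thus $M_{\zeta^t}=M_\zeta^t$, and
\[
M_\zeta^t\vec e_a=\big(|\zeta^t(a)|_b\big)_{b\in A},\qquad \|M_\zeta^t\vec e_a\|=|\zeta^t(a)|.
\]

One calls $\zeta$ \emph{expanding} if there is a $k\geq1$ with $|\zeta^k(a)|\geq2$ for all $a\in A$. In that case no letter is erased and $|\zeta^t(a)|\to\infty$ for every $a$. Hence the matrix $M_\zeta$ and all positive powers of $\zeta$ are expanding as well.

\subsection{Frequencies of letters and of factors}

Let $\zeta$ be expanding, with $M_\zeta$ in PB-Frobenius form, and fix $a\in A$. Theorem \ref{thmI}, applied to $\vec e_a$, says that the letter frequencies $f_b(a)$ exist and form an eigenvector $\vec f=(f_b(a))_{b\in A}$ of norm $1$, with eigenvalue $\lambda>1$. In particular, for each $k\geq0$,
\begin{equation}\label{ratio}
\frac{|\zeta^{t+k}(a)|}{|\zeta^t(a)|}
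=\Big\|M_\zeta^k\,\frac{M_\zeta^t\vec e_a}{\|M_\zeta^t\vec e_a\|}\Big\|
\;\longrightarrow\;\|M_\zeta^k\vec f\,\|=\lambda^k\qquad(t\to\infty).
\end{equation}

\begin{prop}\label{factors}
In this situation $f_w(a)$ exists for every non-empty word $w$, and
\begin{equation}\label{formula}
f_w(a)=\lim_{k\to\infty}c_k,\qquad\text{where}\quad c_k=\frac1{\lambda^k}\sum_{b\in A}f_b(a)\,|\zeta^k(b)|_w .
\end{equation}
\end{prop}

\begin{proof}
Cut $\zeta^{t+k}(a)$ into pieces $\zeta^k(b)$, one for each letter $b$ of the word $\zeta^t(a)$. An occurrence of $w$ lies inside a piece or crosses a cut, and fewer than $|w|$ occurrences cross any given cut. Therefore
\[
0\leq|\zeta^{t+k}(a)|_w-\sum_{b\in A}|\zeta^t(a)|_b\,|\zeta^k(b)|_w\leq|w|\cdot|\zeta^t(a)| .
\]
Divide by $|\zeta^{t+k}(a)|$ and let $t\to\infty$ with $k$ fixed. By \eqref{ratio}, the lower and upper limits of $|\zeta^t(a)|_w/|\zeta^t(a)|$ both lie in $[c_k,\,c_k+|w|\lambda^{-k}]$. The length of this interval tends to $0$ as $k\to\infty$.
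\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
Choose $s$ by applying Lemma \ref{power} to $M_\xi$, and apply Proposition \ref{factors} to $\zeta=\xi^s$.
\end{proof}

\subsection{Invariant measures}

\begin{proof}[Proof of Corollary \ref{corIII}]
For any word $z$ and any non-empty $w$, each of the sums $\sum_{b\in A}|z|_{bw}$ and $\sum_{b\in A}|z|_{wb}$ differs from $|z|_w$ by at most $1$. Since $|\zeta^t(a)|\to\infty$, we obtain
\[
f_w(a)=\sum_{b\in A}f_{bw}(a)=\sum_{b\in A}f_{wb}(a),\qquad\sum_{b\in A}f_b(a)=1 .
\]
By Kolmogorov's extension theorem, these consistency relations define a unique shift-invariant probability measure $\mu_a$ on $A^\Z$ with cylinder values $f_w(a)$. The complement of $\Sigma_\xi$ is a countable union of shifted cylinders of words $w\notin\mathcal L_\xi$, and these have $f_w(a)=0$. So $\mu_a$ is carried by $\Sigma_\xi$. Two admissible exponents $s$ and $s'$ give the same limits, as one sees along the multiples of $ss'$.
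\end{proof}

\begin{rem}\label{credit-words}
In \cite{LU}, Theorem \ref{thmII} is obtained by proving that the blow-up substitutions on words of each fixed length again have matrices in PB-Frobenius form. The device used here instead, of cutting into long pieces and neglecting the cuts, is familiar from $S$-adic systems; see \cite{BD}. B\'edaride, Hilion and Lustig \cite{BHL1,BHL2} attach invariant measures to non-negative eigenvectors of $M_\zeta$, with cylinder values given by limits like \eqref{formula}. Note that \eqref{formula} shows that $\mu_a=\mu_{a'}$ exactly when $a$ and $a'$ have the same letter frequencies, as anticipated in \cite[\S3.6]{LU}.
\end{rem}

\section{Convergence for PB-Frobenius matrices}\label{convergence}

\subsection{The growth rate of a vector}\label{growth}

Let $M$ be an $(n\times n)$-matrix, let $\vec v\neq\vec 0$, and let $V\subset\C^n$ be the complex span of $\vec v,M\vec v,M^2\vec v,\dots$. Since $V$ is $M$-invariant, we can write $\vec v=\sum_\alpha\vec v_\alpha$, where the $\vec v_\alpha\in V$ are non-zero generalized eigenvectors for distinct eigenvalues $\alpha$. Let $d_\alpha<n$ be the largest integer for which
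\[
\vec u_\alpha=(M-\alpha I)^{d_\alpha}\vec v_\alpha
\]
is non-zero. Then $\vec u_\alpha\in V$ and $M\vec u_\alpha=\alpha\vec u_\alpha$. For $t\geq n$ the binomial theorem gives
\begin{equation}\label{binomial}
M^t\vec v=\sum_\alpha\sum_{j=0}^{d_\alpha}\binom tj\alpha^{t-j}(M-\alpha I)^j\vec v_\alpha .
\end{equation}
We call the largest of the numbers $|\alpha|$ in this sum the \emph{growth rate} $\lambda$ of $\vec v$. By \eqref{binomial},
\begin{equation}\label{upper}
\|M^t\vec v\|=O(t^n\lambda^t).
\end{equation}

\subsection{The proof of Theorem \ref{thmI}}\label{theproof}

\begin{thm}\label{general}
Let $M$ be a non-negative real lower block triangular matrix, and let $\vec v\neq\vec 0$ be a non-negative vector with growth rate $\lambda>0$. Suppose that every diagonal block having an eigenvalue of modulus $\lambda$ is primitive.

Then, for some integer $d\geq0$, the vectors $M^t\vec v/(t^d\lambda^t)$ converge to an eigenvector of $M$ with eigenvalue $\lambda$.
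\end{thm}

\begin{proof}
Take any $\alpha$ in \eqref{binomial} with $|\alpha|=\lambda$. We show that $\alpha=\lambda$.

The eigenvector $\vec u=\vec u_\alpha$ lies in $V$, so it is a finite sum $\sum_jc_jM^j\vec v$. Hence $|\vec u|\leq\sum_j|c_j|M^j\vec v$, and \eqref{upper} gives
\begin{equation}\label{key}
\big\|M^t|\vec u|\big\|=O(t^n\lambda^t).
\end{equation}
Let $\vec x$ be the first non-zero block of $\vec u$, and let $P$ be the corresponding diagonal block of $M$. Because $M$ is lower block triangular, $P\vec x=\alpha\vec x$, and the corresponding block of $M^t|\vec u|$ is $P^t|\vec x|$. By hypothesis $P$ is primitive, say $P^k>0$.

Suppose that two non-zero entries of $\vec x$ have different arguments. Then the triangle inequality is strict in every coordinate:
\[
P^k|\vec x|>|P^k\vec x|=\lambda^k|\vec x| .
\]
So $P^k|\vec x|\geq\theta^k|\vec x|$ for some $\theta>\lambda$. Iterating gives $\big\|M^{kt}|\vec u|\big\|\geq\theta^{kt}\|\vec x\|$ for all $t$, which contradicts \eqref{key}. Thus $\vec x$ is a complex multiple of $|\vec x|$, and $P|\vec x|=\alpha|\vec x|$. This forces $\alpha\geq0$, that is, $\alpha=\lambda$.

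Consequently $\lambda$ occurs in \eqref{binomial}, and all other $\alpha$ there satisfy $|\alpha|<\lambda$. Put $d=d_\lambda$. Every term of \eqref{binomial} except the one with $(\alpha,j)=(\lambda,d)$ is $o(t^d\lambda^t)$, so
\[
\frac{M^t\vec v}{t^d\lambda^t}\longrightarrow\frac{\vec u_\lambda}{d!\,\lambda^d}\neq\vec 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
Lemma \ref{doubling} gives $\|M^{nt}\vec v\|\geq2^t\|\vec v\|$, so $\lambda>1$ by \eqref{upper}. A power bounded block has no eigenvalue of modulus greater than $1$, so Theorem \ref{general} applies. Normalizing, we find that $M^t\vec v/\|M^t\vec v\|$ converges to the eigenvector $\vec u_\lambda/\|\vec u_\lambda\|$.
\end{proof}

\begin{rem}
Theorem 5.1 of \cite{LU} asserts convergence when $M$ has no zero column and each diagonal block is primitive or the $(1\times1)$ zero matrix. Then $M^t\vec v\neq\vec 0$ for all $t$, so $\lambda>0$ and Theorem \ref{general} applies again. The case of a single block gives the convergence statement of the classical Perron-Frobenius theorem.
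\end{rem}

\subsection{An example}

The restriction to $V$ is essential. The matrix
\[
M=\begin{bmatrix}1&3&0&0\\3&1&0&0\\1&0&2&0\\0&0&1&2\end{bmatrix}
\]
is expanding, with primitive diagonal blocks of sizes $2,1,1$. For $\vec v=\vec e_3$ we have $M^t\vec v=2^t\vec e_3+t2^{t-1}\vec e_4$, so that $\lambda=2$, $d=1$ and $\vec v_\infty=\vec e_4$. The matrix also has the eigenvalue $-2$, of modulus $\lambda$. For a corresponding eigenvector $\vec u$, however, the iterates of $|\vec u|$ grow like $4^t$. So \eqref{key} fails, and $\vec u$ cannot lie in $V$.

\subsection{Relation to earlier work}

\begin{rem}\label{credit-matrices}
(1) Reading off eigenvectors from the leading terms of \eqref{binomial} is the principle of the power method, and of Birkhoff's treatment of invariant cones \cite{Bi}. The strict triangle inequality is the familiar step by which proofs of Perron's theorem exclude further eigenvalues of maximal modulus; see \cite{Wi} or \cite[Chapter 8]{HJ}.

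\smallskip\noindent
(2) The space $V$ and the number $\lambda$ are the \emph{cyclic space} and the \emph{local spectral radius} of \cite[\S2]{TS2}. Tam and Schneider \cite[Theorem 4.7]{TS1} show, for any map preserving a proper cone and any non-zero $\vec v$ in that cone, that $\lambda$ occurs in \eqref{binomial} and that $d_\lambda\geq d_\alpha$ whenever $|\alpha|=\lambda$. In that generality other eigenvalues of modulus $\lambda$ may occur, and convergence may fail.

\smallskip\noindent
(3) The asymptotics of powers of reducible non-negative matrices have been studied by Friedland and Schneider \cite{FS}, by Rothblum \cite{Ro} and, with a view to substitutions, by Charlier, Leroy and Rigo \cite{CLR}.
\end{rem}

\begin{rem}\label{comparison}
The shortest derivation of Theorem \ref{thmI} from the existing theory that we know has four steps:
\begin{enumerate}
\item discard the coordinates that are not accessible from the support of $\vec v$;
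\item apply Perron's theorem to the remaining primitive blocks, to see that the spectral radius of the smaller matrix is its only eigenvalue of maximal modulus;
\item show that $\vec v$ has a non-zero component for this eigenvalue, for instance by the formula for the local spectral radius in \cite[proof of Corollary 3.3]{TS2};
\item extract the leading term from the Jordan form.
\end{enumerate}
Li, Hu and Britz \cite[Lemma 2.9]{LHB} likewise combine the restriction to accessible blocks with the Jordan form, in order to study the numbers $\|M^t\vec e_i\|$.

The proof above keeps step (4). Step (3) disappears, because $\lambda$ is defined by the components that $\vec v$ actually has. The one-line estimate \eqref{key} replaces step (1). In place of Perron's theorem in step (2), only the strict triangle inequality is needed, and it is applied to a single block.

On the other hand, the induction in \cite{LU} and the methods of \cite{FS,CLR} also express $\lambda$ and $d$ in terms of chains of blocks. Theorem \ref{thmI} does not require this information, and we do not derive it.
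\end{rem}

\end{document}
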